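\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\underline{1}}
\newcommand{\two}{\underline{2}}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}

\begin{document}

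\title[Deformation rings of restricted simple Lie algebras]{The Deformation Rings of the Restricted Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semi-universal deformation ring of every restricted simple Lie algebra over an algebraically closed field of characteristic $p\geq 5$, and of the associated finite group scheme. The ring is regular, except for the special algebra $S(3)$ with $p\geq 7$, where it is non-reduced.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 5$. By the work of Block, Wilson, Premet and Strade (\cite{BW}, \cite{PS}), a \emph{restricted simple Lie algebra} over $F$, that is a simple Lie algebra admitting a $[p]$-map, is of classical type, of Cartan type, or, when $p=5$, the Melikian algebra $M$. Those of Cartan type are the Witt-Jacobson algebras $W(n)$, the special algebras $S(n)$ with $n\geq 3$, the contact algebras $K(2m+1)$ and the Hamiltonian algebras $H(2m)$. Each restricted simple Lie algebra $\g$ is the Lie algebra of a simple finite group scheme of height one.

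The algebras of classical type have no deformations (\cite{RUD}). For the others, Viviani \cite{VIV}, building on \cite{VIV1}, \cite{VIV2} and \cite{VIV3}, studied the space $H^2_*(\g,\g)$ of restricted deformations of \emph{first order}. At the end of \cite{VIV4} he asked for the semi-universal deformation spaces of the simple finite group schemes.

We answer this question for all the restricted simple Lie algebras. Let $R_\g$ be the base ring of the semi-universal restricted deformation of $\g$. It is a complete local ring with tangent space $H^2_*(\g,\g)$, and $R_\g=F$ in classical type. We call a family a \emph{twisted form} of $\g$ if it becomes isomorphic to the constant family after a faithfully flat base change. The squaring operation $\Sq$ is recalled in section 2.1.

\begin{theorem}\label{W-theorem}
If $\g$ is $W(n)$, $K(n)$, or $S(n)$ with $n\geq 4$, then
$$R_\g\cong F[[t_1,\dots,t_n]].$$
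For the Melikian algebra, $R_M\cong F[[t_1,\dots,t_5]]$. In all these cases, every restricted deformation is a twisted form of the algebra.
\end{theorem}

\begin{theorem}\label{H-theorem}
For the Hamiltonian algebra $H(n)$, $n=2m$, we have
$$R_{H(n)}\cong F[[t_1,\dots,t_n,h]].$$
The semi-universal family is a twisted form of $H(n)$ along $h=0$. Its other geometric fibres are isomorphic to $\mathfrak{psl}(p^m)$.
\end{theorem}

\begin{theorem}\label{S-theorem}
For the special algebra $S(3)$ we have
$$H^2_*(S(3),S(3))=\bigoplus_{i=1}^3\langle \Sq(D_i)\rangle_F\oplus\langle\Psi\rangle_F,$$
where, for $X=\sum X_iD_i$ and $Y=\sum Y_iD_i$, the cocycle $\Psi$ is defined by
\begin{equation}\label{Psi}
\iota_{\Psi(X,Y)}(dx_1\wedge dx_2\wedge dx_3)=\sum_{i,j}d(D_jX_i)\wedge d(D_iY_j).
\end{equation}
Moreover
$$R_{S(3)}\cong\begin{cases}
F[[t_1,t_2,t_3,h]]/(h^2) & \text{ if } p\geq 7,\\
F[[t_1,t_2,t_3,h]] & \text{ if } p=5.
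\end{cases}$$
The semi-universal family is a twisted form of $S(3)$ along $h=0$. If $p=5$, its other geometric fibres are simple of type $E_8$.
\end{theorem}

A priori, a group scheme of height one might deform to one of larger height, or over a ring in which $p\neq 0$. For the group schemes considered here, neither happens.

\begin{theorem}\label{G-theorem}
Let $G$ be a non-commutative simple finite group scheme of height one over $F$, and let $R$ be an Artin local ring with residue field $F$. If $G$ lifts to a finite flat group scheme over $R$, then $pR=0$ and the lifting is the group scheme of height one of a restricted deformation of ${\rm Lie}(G)$. In particular, the rings above are the semi-universal deformation rings of the corresponding group schemes over the Witt vectors of $F$.
\end{theorem}

Thus simple finite group schemes can be obstructed, and among those coming from restricted simple Lie algebras this happens exactly for $S(3)$ with $p\geq 7$. The first assertion of Theorem \ref{S-theorem} corrects \cite[Theorem 1.2]{VIV} and \cite[Theorem 1.2]{VIV1}, where the class $\Psi$ is missing. For this reason we compute $H^2_*(S(n),S(n))$ afresh for all $n\geq 3$, by a different method. For the other families we use Viviani's results on the tangent space, quoted in Theorem \ref{Viviani}. We do not determine the deformation rings of the $p$-envelopes of the non-restricted simple Lie algebras; only Theorem \ref{G-theorem} applies to them.

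Several ingredients have earlier sources. The twisted forms of $W(n)$ are classical (see \cite{WAT}). Dzhumadil'daev \cite{DZ} studied the deformations of the Witt-Jacobson algebras and their rigidity over a perfect field, so the case of $W(n)$ is included mainly for completeness. The deformation of $H(2m)$ to $\mathfrak{psl}(p^m)$ is the well-known reduction modulo $p$ of the Moyal-Vey bracket (\cite{VEY}). The right-hand side of (\ref{Psi}) is a standard cocycle of Gelfand-Fuks theory (see \cite{BN}). It occurs in the work of Lecomte and Roger \cite{LR} on smooth divergence-free vector fields, where it gives in dimension three an infinitesimal deformation that does not extend. Finally, Premet \cite{PRE} suggested, and Purslow \cite{PUR} showed, that $E_8$ has in characteristic $5$ a filtration with graded algebra $S(3)$. We use this last result only for the case $p=5$ of Theorem \ref{S-theorem}.

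Section 2 contains the tools from deformation theory and the proof of Theorem \ref{G-theorem}. Section 3 treats $W(n)$, $K(n)$ and $M$, and section 4 treats $H(n)$. Most of the work is in section 5, on the special algebras.

\section{Preliminaries}

We write $A(n)=F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ and $D_i=\partial/\partial x_i$. The standard basis of $\Z^n$ is $\ep_1,\dots,\ep_n$. We set $|a|=\sum a_i$, $\underline{k}=(k,\dots,k)$ and $\tau=\underline{p-1}$. The non-classical algebras carry their standard gradings $\g=\bigoplus\g_i$ (see \cite[Chapter 4]{STR}). The dimension of $\g_{<0}$ is $n$ for $W(n)$, $S(n)$, $K(n)$, $H(n)$, and it is $5$ for $M$.

\subsection{Ordinary and restricted cohomology}

For a restricted $\g$-module $E$, Hochschild \cite{HOC} constructed an exact sequence
\begin{equation}\label{6-term}
\begin{split}
0&\to H^1_*(\g,E)\to H^1(\g,E)\to \Hom_{Fr}(\g,E^\g)\to\\
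&\to H^2_*(\g,E)\to H^2(\g,E)\stackrel{H}{\longrightarrow}\Hom_{Fr}(\g,H^1(\g,E)),
\end{split}
\end{equation}
where $\Hom_{Fr}$ denotes the $p$-semilinear maps. A $1$-cocycle $\varphi$ has its class in $H^1_*$ if and only if $\varphi(X^{[p]})=X^{p-1}\varphi(X)$ for all $X$. If $\g$ has no center, then $H^2_*(\g,\g)$ is the kernel of $H$, and $H$ is given by
\begin{equation}\label{H-map}
(\ad_\varphi X)^p-\ad_\varphi(X^{[p]})=\vep H_\varphi(X).
\end{equation}
Here $\ad_\varphi$ refers to the bracket $[-,-]+\vep\varphi$ over the dual numbers $F[\vep]$. The squaring of an element $D\in\g$ is the cocycle
$$\Sq(D)(X,Y)=\sum_{j=1}^{p-1}\frac{[(\ad D)^jX,(\ad D)^{p-j}Y]}{j!(p-j)!}.$$

\begin{theorem}[{\cite[Theorems 1.1, 1.3, 1.4, 1.5]{VIV}}]\label{Viviani}
If $\g$ is $W(n)$, $K(n)$ or $M$, then $\dim H^2_*(\g,\g)=\dim\g_{<0}$; for $W(n)$, a basis is formed by the $\Sq(D_i)$. For $H(n)$, a basis is formed by the $\Sq(D_i)$ and the cocycle $\Phi$ of (\ref{Phi}) below.
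\end{theorem}

\subsection{The scheme of restricted Lie algebras}

Let $\g$ be restricted simple. Let $\cL$ be the affine scheme of restricted Lie algebra structures on the vector space $\g$ (compare \cite{BOU}). Its coordinates are the coefficients of the brackets and $[p]$-th powers of a basis. The group ${\rm GL}(\g)$ acts on $\cL$, and we call $O$ the orbit of $\g$ with its reduced structure. The orbit map ${\rm GL}(\g)\to O$ is faithfully flat, so the tautological family over $O$ is a twisted form of $\g$.

The tangent space $T_\g\cL$ maps onto $H^2_*(\g,\g)$. The kernel is the space of coboundaries, which lies in $T_\g O$ and has dimension
$$b(\g)=(\dim\g)^2-\dim\Der\g.$$
By \cite{SCH}, the functor of restricted deformations of $\g$ has a hull $R_\g$. The completed local ring of $\cL$ at $\g$ is versal, so it is a power series ring in $b(\g)$ variables over $R_\g$. If a deformation over $B$ has bijective Kodaira-Spencer map, then $R_\g\to B$ is surjective and bijective on tangent spaces. It is therefore an isomorphism when $B$ is a power series ring.

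The next lemma is the orbit argument of Nijenhuis and Richardson \cite{NR}, adapted to a non-reduced automorphism group scheme.

\begin{lem}\label{orbit}
Let $\g$ be non-classical and put $e=\dim\g_{<0}$. Then $\dim O\geq b(\g)+e$, and the following hold.
\begin{itemize}
\item[(i)] If $\dim H^2_*(\g,\g)=e$, then $O$ is an open subscheme of $\cL$ and $R_\g\cong F[[t_1,\dots,t_e]]$.
\item[(ii)] Suppose that $\dim H^2_*(\g,\g)=e+1$ and that $\g$ lies in the closure of the orbit $O'$ of an algebra $\g'\not\cong\g$. Then $R_\g\cong F[[t_1,\dots,t_e,h]]$. The semi-universal family is a twisted form of $\g$ along $h=0$, and of $\g'$ elsewhere.
\end{itemize}
\end{lem}
\begin{proof}
The maximal subalgebra $\g_{\geq 0}$ is its own normalizer, and it is preserved by all the automorphisms of $\g$ over $F$ (\cite[Sections 4.2, 4.3]{STR}). Hence the Lie algebra of the reduced automorphism group meets $\ad\g_{<0}$ trivially. This group has dimension at most $\dim\Der\g-e$, which gives the inequality.

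In case (i) we get $\dim O\geq\dim T_\g\cL$. Thus $\cL$ is smooth at $\g$ and coincides with $O$ near $\g$.

In case (ii) we get $\dim O'\geq\dim O+1\geq\dim T_\g\cL$. Thus, near $\g$, the scheme $\cL$ is smooth, coincides with $\overline{O'}$ and contains $O$ as a smooth divisor. An irreducible component of $\overline{O'}\setminus O'$ through $\g$ is stable under ${\rm GL}(\g)$, so it contains $O$, and by dimension it equals $\overline O$. Therefore $\cL=O\cup O'$ near $\g$. Take a smooth subvariety through $\g$ whose tangent space is complementary to the coboundaries. It is transversal to $O$, and its completion at $\g$ is semi-universal.
\end{proof}

\begin{lem}\label{fibrewise}
Let $B$ be a reduced $F$-algebra of finite type. Let $\mathcal E$ be a Lie algebra, free of finite rank over $B$, whose closed fibres have no center. A derivation of $\mathcal E$ which is inner on each closed fibre is inner. In particular, if the closed fibres are restricted then so is $\mathcal E$.
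\end{lem}
\begin{proof}
The map $\ad:\mathcal E\to{\rm End}_B\,\mathcal E$ is injective on the closed fibres, so it is injective with locally free cokernel. A section of this cokernel vanishing at all closed points is zero. For the last assertion, apply this to the derivations $(\ad X)^p$.
\end{proof}

\subsection{Group schemes}

The following argument is of a familiar kind: a lifting of Frobenius is differentiated and divided by $p$.

\begin{proof}[Proof of Theorem \ref{G-theorem}]
Let $\m$ be the maximal ideal of $R$, let $\mathcal A$ be the Hopf algebra of the lifting, and let $I$ be its augmentation ideal. Choose $x_1,\dots,x_N\in I$ such that $F[G]=F[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p)$. For $x\in I$ write $\Delta x=\sum_k z_k$, where $z_1=x\otimes 1$, $z_2=1\otimes x$, and the other $z_k$ are pure tensors in $I\otimes I$.

Suppose first that $pR=0$. We show that $x^p=0$ for all $x\in I$, by induction on the length of $R$. Choose $0\neq s\in\m$ with $s\m=0$. By induction and flatness, $x^p=sf$ for a unique $f\in F[G]$, and $z_k^p=0$ for $k\geq 3$. Hence $f$ is primitive, so it defines a homomorphism $G\to\mathbb G_a$. As $G$ is simple and non-commutative, $f=0$. Comparing ranks now gives $\mathcal A=R[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p)$. Group schemes of this form are equivalent to restricted Lie algebras free over $R$ (\cite[Expos\'e ${\rm VII}_A$, 7.2 and 7.4]{SGA}).

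Suppose now that $pR\neq 0$. Dividing by $p\m$, we may assume that $p\m=0$. By the first part applied to $R/pR$, we have $x^p=pf$ for a unique $f\in F[G]$, and again $z_k^p=0$ for $k\geq 3$. Hence
$$\Delta f=f\otimes 1+1\otimes f+C(z_1,z_2,\dots),$$
where $C$ is the integral polynomial $((\sum Z_k)^p-\sum Z_k^p)/p$. On $G\times G$ we have $z_k^{p-1}dz_k=0$ for $k\geq 3$. Differentiating, we find that the pull-back of $\eta=x^{p-1}dx-df$ under the multiplication of $G$ is ${\rm pr}_1^*\eta+{\rm pr}_2^*\eta$. Thus $\eta$ is left and right invariant. The $N$ forms obtained from $x_1,\dots,x_N$ are linearly independent, because $x_i^{p-1}dx_i$ does not occur in an exact form. So the coadjoint action of $G$ is trivial and ${\rm Lie}(G)$ is abelian, a contradiction.
\end{proof}

\section{The Witt-Jacobson, contact and Melikian algebras}

\begin{proof}[Proof of Theorem \ref{W-theorem} for $W(n)$, $K(n)$ and $M$]
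By Theorem \ref{Viviani}, Lemma \ref{orbit}(i) applies and gives $R_\g$. Since $O$ is open in $\cL$, every deformation is pulled back from $O$ and is a twisted form.
\end{proof}

We shall need the semi-universal family of $W(n)=\bigoplus A(n)D_i$ explicitly. Put
$$B=F[t_1,\dots,t_n],\qquad A_B=B[x_1,\dots,x_n]/(x_i^p-t_i),\qquad W_B=\bigoplus A_BD_i.$$
We identify $A_B$ with $B\otimes A(n)$, as a $B$-module, by means of the monomials $x^a$ with $a\leq\tau$. This identification commutes with the $D_i$. The translations $x_i\mapsto x_i-t_i^{1/p}$ identify each closed fibre of $W_B$ with $W(n)$, so $W_B$ is restricted. By Vandermonde's identity, the coefficient of $t_i$ in the product of $f,g\in A(n)$ is
\begin{equation}\label{carry}
\sum_{j=1}^{p-1}\frac{D_i^j(f)\,D_i^{p-j}(g)}{j!(p-j)!}.
\end{equation}
The bracket is a bidifferential operator with constant coefficients. Hence the Kodaira-Spencer class of $t_i$ is $\Sq(D_i)$, and $W_B$ is semi-universal at the origin.

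\section{The Hamiltonian algebra}

Let $n=2m$. For $i\leq m$ put $i'=i+m$, $(i')'=i$, $\sigma(i)=1$ and $\sigma(i')=-1$. For a multi-index $\delta$ put $\sigma(\delta)=\prod\sigma(i)^{\delta_i}$ and $\widehat\delta_i=\delta_{i'}$. Consider the operators
\begin{equation}\label{Phi}
\Phi_k(f,g)=\sum_{\delta\leq\tau,\ |\delta|=k}\frac{\sigma(\delta)}{\delta!}\,D^{\delta}(f)\,D^{\widehat\delta}(g),\qquad \Phi:=\Phi_3.
\end{equation}
Let $\int f$ be the coefficient of $x^\tau$ in $f$. Then $H(n)$ is the kernel of $\int$ on $A(n)$, modulo the constants, with bracket $\Phi_1$. The derivations $D_i$ of $H(n)$ are inner.

\begin{proof}[Proof of Theorem \ref{H-theorem}]
On $A_B[\hbar]=F[x_1,\dots,x_n,\hbar]$ define
$$f*g=\sum_k\hbar^k\Phi_k(f,g).$$
This is the reduction of the Moyal product on $\Z[x_1,\dots,x_n,\hbar]$, since the omitted terms, those with some $\delta_i\geq p$, are divisible by $p$. So $*$ is associative, and it is $B[\hbar]$-bilinear. Since $\sigma(\widehat\delta)=(-1)^{|\delta|}\sigma(\delta)$, we obtain, with $h=\hbar^2$, a Lie bracket
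$$[f,g]=\frac{f*g-g*f}{2\hbar}=\Phi_1(f,g)+h\Phi_3(f,g)+h^2\Phi_5(f,g)+\cdots$$
on $A_B[h]$. The $B[h]$-linear form $\int$ kills derivatives, so
$$\textstyle\int D^\delta(f)D^{\widehat\delta}(g)=(-1)^{|\delta|}\int f\,D^{\delta+\widehat\delta}(g).$$
For $|\delta|$ odd, the contributions of $\delta$ and $\widehat\delta$ cancel, and $\int[f,g]=0$. Therefore the kernel of $\int$ modulo the constants is a Lie algebra $\mathcal E$, free over $B[h]$.

After adjoining the $t_i^{1/p}$ and translating, we may assume that all $t_i$ vanish. Along $h=0$ this gives $H(n)$. At a geometric point with $\hbar\neq 0$, the $x_i$ satisfy
$$x_i*x_j-x_j*x_i=2\hbar\,\sigma(i)\delta_{j,i'},\qquad x_i^{*p}=0.$$
These relations define a matrix algebra of size $p^m$, which by dimension is the whole fibre of $(A_B[\hbar],*)$. The hyperplane $\int=0$ contains the commutators, so it is $\mathfrak{sl}(p^m)$. The fibre of $\mathcal E$ is thus $\mathfrak{psl}(p^m)$.

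By Lemma \ref{fibrewise}, $\mathcal E$ is restricted. By (\ref{carry}), the Kodaira-Spencer classes of $t_i$ and $h$ are $\Sq(D_i)$ and $\Phi$. They form a basis of $H^2_*$ by Theorem \ref{Viviani}, so $\mathcal E$ is semi-universal at the origin.
\end{proof}

\section{The special algebra}

In this section $n\geq 3$, $A=A(n)$, $W=W(n)$ and $\omega=dx_1\wedge\dots\wedge dx_n$. The algebra $\g=S(n)$ consists of the $X\in W$ such that $\iota_X\omega$ is exact. It is spanned by the elements
$$D_{ij}(f)=D_j(f)D_i-D_i(f)D_j.$$
It is the derived algebra of $S'=\ker(\dv)$, and the $x^{\tau-(p-1)\ep_i}D_i$ give a basis of $S'/\g$. Together with $x_1D_1$, they give a basis of $H^1(\g,\g)$ (\cite{CEL}, \cite[Section 4.8]{FS}). We put
$$\cH=H^2_*(\g,\g),\qquad \q=\g_{\geq 0},\qquad V=W/W_{\geq 0}.$$
The group ${\rm GL}_n$ acts on all these spaces by linear changes of variables. \emph{Weights} refer to its diagonal torus, so that $x^aD_i$ has weight $a-\ep_i\in\Z^n$.

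\subsection{The weights of the cohomology}

\begin{lem}\label{generation}
The algebra $\q$ is perfect, and it is generated by $\g_0=\mathfrak{sl}(n)$ and $x_1^2D_n$.
\end{lem}
\begin{proof}
Taking brackets of $x_1^2D_n$ with root vectors of $\g_0$, we obtain all the $x_ix_jD_l$ with $l\neq i,j$. By induction on the degree and by symmetry, it suffices to write each non-zero $D_{12}(x^a)$, with $|a|\geq 3$ and $a_1\geq a_2$, as the bracket of one of these with an element of $\q$.

If $a_2<p-1$, choose $k\neq 2$ such that $x_1x_k$ divides $x^a$, and use the first formula below. If $a_1=a_2=p-1$ and some $a_k<p-1$, use the second. If $a=\tau$, use the third.
\begin{align*}
[x_1x_kD_2,\,D_{12}(x^{a-\ep_1-\ep_k+\ep_2})]&=(a_2+1)D_{12}(x^a),\\
[x_1x_2D_k,\,D_{12}(x^{a-\ep_1-\ep_2+\ep_k})]&=2(a_k+1)D_{12}(x^a),\\
[x_3^2D_1,\,D_{23}(x^{\tau-\ep_3})]&=2D_{12}(x^\tau).\qedhere
\end{align*}
\end{proof}

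\begin{lem}\label{weights}
\begin{itemize}
\item[(i)] The natural map $\cH\to H^2(\q,V)$ is injective.
\item[(ii)] Every weight $\lambda$ of $\cH$ satisfies $|\lambda|<0$, $\lambda_i\leq 2$ and $\lambda_i\equiv\lambda_j \bmod p$ for all $i,j$.
\item[(iii)] The weights of the kernel of $H^2(\g,\g)\to H^2(\g,W)$ lie in $\{\tau\}\cup p\Z^n$.
\end{itemize}
\end{lem}
\begin{proof}
The restricted $\g$-modules $A$ and $W$ are coinduced from the $\q$-modules $F$ and $V$. Indeed, the natural maps to the coinduced modules are injective on the $\g_{-1}$-invariants, hence injective, and the dimensions agree. Shapiro's lemma, Lemma \ref{generation} and (\ref{6-term}) give
$$H^1_*(\g,A)=H^1_*(\q,F)=0,\qquad H^2_*(\g,W)=H^2_*(\q,V)\subset H^2(\q,V).$$
Let $A'=\dv W$. There are exact sequences
\begin{equation}\label{div}
0\to S'/\g\to W/\g\to A'\to 0,\qquad 0\to A'\to A\to\langle x^\tau\rangle_F\to 0,
\end{equation}
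where $S'/\g$ and $\langle x^\tau\rangle_F$ are trivial modules. Thus $H^1_*(\g,A')$ is spanned by $X\mapsto X(x^\tau)$.

For (i) it suffices to show that $H^1_*(\g,W/\g)=0$. Let $\varphi$ be a restricted cocycle with values in $W/\g$. Up to a coboundary, $\dv\varphi(X)=cX(x^\tau)$ for some $c\in F$. Then $\varphi(D_1)\equiv c\,x^\tau D_1$ modulo $S'/\g$, whence
$$0=\varphi(D_1^{[p]})=D_1^{p-1}\varphi(D_1)=-c\,x^{\tau-(p-1)\ep_1}D_1 \quad\text{ in } W/\g.$$
So $c=0$. Now $\varphi$ takes values in a trivial module, and it vanishes because $\g$ is perfect.

The inequalities in (ii) hold for all the weights of $C^2(\q,V)$. The congruences hold because $x_iD_i-x_jD_j\in\g$ acts trivially on $\cH$.

The kernel in (iii) is a quotient of $H^1(\g,W/\g)$, which embeds into $H^1(\g,A')$. By (\ref{6-term}), $H^1(\g,A)$ embeds into $\Hom_{Fr}(\g,F)$, whose weights lie in $p\Z^n$. We conclude by the second sequence in (\ref{div}).
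\end{proof}

\subsection{A root space decomposition}

We call the last coordinate of a weight its \emph{level}. To study the classes of a given level we use a torus of $\g$ which is not contained in $\q$. Put
$$r=n-1,\qquad y_i=1+x_i\ \ (i\leq r),\qquad z=y_1\cdots y_r\,x_n.$$
The $y_i$ have level $0$ and $z$ has level $1$. Moreover
$$A=F[y_1,\dots,y_r,z]/(y_i^p-1,\,z^p),\qquad \omega=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\wedge dz.$$
In these coordinates let $\partial=\partial/\partial z$, and let $U$ (resp. $U_0$) be the span of the $y_i\,\partial/\partial y_i$ over $F$ (resp. $\Fp$). We view $\Gamma=\Fp^r$ inside $U^*$, so that $u(y^a)=a(u)y^a$, and we write $a^\perp\subset U$ for the kernel of $a$.

The torus $U$ gives a decomposition $\g=\bigoplus_{a\in\Gamma}\g^a$, compatible with the level. By Cartan's formula, a closed form of non-zero $\Gamma$-degree is exact. Computing the exact forms of $\Gamma$-degree zero directly, we get
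\begin{align*}
\h:=\g^0&=U\oplus zU\oplus\dots\oplus z^{p-2}U,\\
\g^a&=\{y^a(f+g\partial)\ :\ f\in F[z]\otimes U,\ g\in F[z],\ a(f)+\partial g=0\}\qquad(a\neq 0).
\end{align*}
For $a\neq 0$, the space $\g^a$ has dimension $rp$. Its lowest level is $-1$, spanned by $P_a=y^a\partial$. If $a(u)=1$ and $v\in a^\perp$, then
$$(\ad zu)^jP_a=y^a(z^j\partial-jz^{j-1}u),\qquad (\ad zu)^j[zv,P_a]=-y^az^jv.$$
Hence $P_a$ generates $\g^a$ under the abelian subalgebra $zU$, and
\begin{equation}\label{cyclic}
\g^a\cong {\rm Sym}(U)/\big((a^\perp)^2,\ u^p\big).
\end{equation}

We call a cochain \emph{homogeneous} if it has $\Gamma$-degree zero and a single level. Since $U\subset\g$, a class of level $-k$ is represented by a homogeneous cocycle $\varphi$, unique up to the coboundary of a homogeneous cochain. Let $\ti\g=\g\oplus\vep\g$ be the corresponding deformation. It is graded by $\Gamma$ and by level, with $\vep$ of level $k$. For $u\in U$ we put $\rho(u)=\ad_\varphi(zu)$.

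\begin{lem}\label{trivial}
Let $\varphi$ be a homogeneous cocycle of level $-k\leq -2$ whose class lies in $\cH$. Suppose that
\begin{itemize}
\item[(a)] $\varphi(zU,zU)=0$;
\item[(b)] $\rho(v)\rho(v')P_a=0$ for all $a\neq 0$ and $v,v'\in a^\perp$.
\end{itemize}
Then there is $\kappa\in F$, zero unless $k=p$, such that $\rho(u)^p=\kappa\,\vep\ad u$ for all $u\in U_0$. If $\kappa=0$, then $\varphi$ is a coboundary.
\end{lem}
\begin{proof}
As $\ti\g$ is restricted and $(zu)^{[p]}=0$ in $\g$, homogeneity gives
$$\rho(u)^p=\vep\ad(z^jw(u)),\qquad j=p-k,\quad w(u)\in U,$$
with $w=0$ if $k>p$. By (a) the $\rho(u)$ commute, so $w$ is $p$-semilinear. Let $k\leq p$ and $u\in U_0$, and let $a\neq 0$ be any element of $\Gamma$ with $a(u)=0$. Such elements exist because $r\geq 2$. Then $(\ad zu)^2$ kills $\g^a$, so $\rho(u)^4$ kills $\ti\g^a$. Since $p\geq 5$,
$$0=[z^jw(u),P_a]=y^a\big(a(w(u))z^j\partial-jz^{j-1}w(u)\big).$$
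If $j>0$, this gives $w=0$. If $j=0$, it gives $w(u)\in Fu$ for all $u\in U_0$, and by additivity $w$ is a scalar on $U_0$. This proves the first assertion.

Assume that $\kappa=0$. By (b) and (\ref{cyclic}), the $F$-subspace generated by $P_a$ under the $\rho(u)$ maps isomorphically onto $\g^a$. We use these subspaces to lift the $\g^a$. This changes $\varphi$ by a homogeneous coboundary, after which $\varphi(zU,\g^a)=0$ for all $a\neq 0$.

Let $a,b\in\Gamma$ be linearly independent. By the cocycle identity, the map $\varphi:\g^a\otimes\g^b\to\g^{a+b}$ now commutes with $zU$. The space $U\oplus U$ is the sum of the diagonal and of $a^\perp\oplus b^\perp$. So, by (\ref{cyclic}), the $zU$-module $\g^a\otimes\g^b$ is generated by
$$(FP_a+y^aa^\perp)\otimes(FP_b+y^bb^\perp).$$
These generators have level at most $0$, and $\g$ vanishes in levels below $-1$. Hence $\varphi(\g^a,\g^b)=0$.

Now let $\Lambda\subset\Gamma$ be a line, and put $\m=\bigoplus_{b\notin\Lambda}\g^b$. The space $\m+[\m,\m]$ is an ideal of $\g$, so it equals $\g$. Therefore $\m$ has trivial centralizer, and
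\begin{equation}\label{span}
\g^c=\sum_{b\notin\Lambda}[\g^b,\g^{c-b}]\qquad\text{ for } c\in\Lambda.
\end{equation}
Take $X\in\g^a$ and $Y\in\g^b$ with $a,b\in\Lambda\setminus 0$. Their action on $\m$ is undeformed, so their bracket $Z=[X,Y]+\vep\varphi(X,Y)$ acts on $\m$ as $\ad[X,Y]$. If $a+b\neq 0$, the action of $[X,Y]$ on $\m$ is undeformed too, and we get $\varphi(X,Y)=0$. If $a+b=0$, then $Z$ also acts as $\ad[X,Y]$ on $\g^c$ for $0\neq c\in\Lambda$, since for such $c$ the brackets in (\ref{span}) are undeformed.

Let $\n=\bigoplus_{a\neq 0}\g^a\subset\ti\g$, and let $\h'$ be the stabilizer of $\n$ in $\h\oplus\vep\h$. We have just shown that $\h'$ contains the deformed brackets of opposite root spaces. By (\ref{span}) it maps onto $\h$. It meets $\vep\h$ trivially, as $\n$ has trivial centralizer. So $\h'\oplus\n$ is a subalgebra complementary to $\vep\g$, and $\varphi$ is a coboundary.
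\end{proof}

\begin{cor}\label{three}
We have $\cH=\bigoplus_{i=1}^n\langle\Sq(D_i)\rangle_F\oplus\cH_{-\one}\oplus\cH_{-\two}$, where the subscripts denote weight spaces, and the classes $\Sq(D_i)$ are non-zero.
\end{cor}
\begin{proof}
For $k\geq 3$, conditions (a) and (b) hold for reasons of level. Thus $\cH$ vanishes in level $-k$ if $k\geq 3$ and $k\neq p$. In level $-p$, the scalar $\kappa$ is linear in $\varphi$. It vanishes on coboundaries, because a homogeneous $1$-cochain of that level kills $zU$. So this level has dimension at most one.

With the notation of section 3, let $S_B=B\otimes\g\subset W_B$ be the subalgebra of vector fields $X$ with $\iota_X\omega$ exact. It becomes constant after adjoining the $t_i^{1/p}$, and it is restricted by Lemma \ref{fibrewise}. Its Kodaira-Spencer classes $\Sq(D_i)$ therefore lie in $\cH$; they have weights $-p\ep_i$. For $\Sq(D_n)$ we have $z^p=x_n^p=\vep$, so that $(zu)^p=\vep u$ for $u\in U_0$ and $\kappa=1$.

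By symmetry, the same conclusions hold for every coordinate of a weight. So the weights other than the $-p\ep_i$ have all their coordinates at least $-2$. Since $-2,\dots,2$ are distinct modulo $p$, Lemma \ref{weights}(ii) leaves only $-\one$ and $-\two$.
\end{proof}

\subsection{The weight $-\two$}

We begin with an identity for $n=3$, which will also give the obstruction. For $a,b\in\Gamma=\Fp^2$ put $\langle a,b\rangle=a_1b_2-a_2b_1$. Define $s_a\in U$ by $b(s_a)=\langle a,b\rangle$, and put $L_a=y^as_a$. Then
\begin{align*}
[L_a,L_b]&=\langle a,b\rangle L_{a+b}, & [L_a,zL_b]&=\langle a,b\rangle zL_{a+b},\\
[L_a,P_b]&=\langle a,b\rangle P_{a+b}, & [L_a,zs_b]&=\langle a,b\rangle zL_a.
\end{align*}
To a triple $(a,b,c)$ we attach
$$q_1=\langle b,c\rangle,\qquad q_2=\langle c,a\rangle,\qquad q_3=\langle a,b\rangle,$$
so that $q_1a+q_2b+q_3c=0$. The triple is \emph{admissible} if $q_1,q_2,q_3$ are non-zero and distinct. For a function $\ell$ on $\Gamma\setminus 0$ we then put
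$$\Delta\ell(a,b,c)=\ell(a+b+c)-\ell(a+b)-\ell(b+c)-\ell(a+c)+\ell(a)+\ell(b)+\ell(c).$$

\begin{lem}\label{key}
Let $n=3$. Let $\varphi$ be a homogeneous $2$-cochain of level $-2$ such that $\d\varphi(L_a,L_b,zU)=0$ for all $a,b$. Define $\ell$ by $\varphi(L_a,zs_a)=\ell(a)P_a$. Then, for every admissible triple,
$$\d\varphi(L_a,L_b,zL_c)=q_3\,\Delta\ell(a,b,c)\,P_{a+b+c}.$$
\end{lem}
\begin{proof}
If $X,Y$ have level $0$, then $\varphi(X,Y)=0$ and
\begin{align*}
\d\varphi(X,Y,Z)={}&[X,\varphi(Y,Z)]-[Y,\varphi(X,Z)]\\
&+\varphi(X,[Y,Z])-\varphi(Y,[X,Z])-\varphi([X,Y],Z).
\end{align*}
For $a\neq 0$ write $\varphi(L_a,zs_b)=\beta_a(b)P_a$, so that $\beta_a$ is additive and $\beta_a(a)=\ell(a)$. For independent $a,b$ write $\varphi(L_a,zL_b)=\alpha(a,b)P_{a+b}$. Dividing the equation $\d\varphi(L_a,L_b,zs_a)=0$ by $\langle a,b\rangle$, we get
\begin{equation}\label{alpha}
\alpha(a,b)=\ell(a)+\beta_b(a)-\beta_{a+b}(a).
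\end{equation}
The coefficient of $P_{a+b+c}$ in $\d\varphi(L_a,L_b,zL_c)$ is
$$(q_3-q_2)\alpha(b,c)+(q_3-q_1)\alpha(a,c)+q_1\alpha(a,b+c)+q_2\alpha(b,a+c)-q_3\alpha(a+b,c).$$
The five pairs occurring here are independent, by admissibility. Substituting (\ref{alpha}) and writing $c'=-q_1a-q_2b$, we obtain
\begin{align*}
q_3\big(\ell(a)+\ell(b)-\ell(a+b)\big)&+\beta_c(c')-\beta_{b+c}(q_3b+c')\\
&-\beta_{a+c}(q_3a+c')+\beta_{a+b+c}(q_3a+q_3b+c').
\end{align*}
Since $c'=q_3c$, this equals $q_3\,\Delta\ell(a,b,c)$.
\end{proof}

\begin{pro}\label{minus2}
For all $n\geq 3$ we have $\cH_{-\two}=0$.
\end{pro}
\begin{proof}
By Corollary \ref{three}, $\cH_{-\two}$ is the whole part of $\cH$ of level $-2$. It is therefore a module for ${\rm GL}_r\subset{\rm GL}_n$. It has a single weight, so ${\rm GL}_r$ acts on it by $\det^{-2}$.

For $g\in{\rm GL}_r(\Fp)$, the substitution $y^a\mapsto y^{ga}$, $z\mapsto z$ multiplies $\omega$ by a scalar. It induces an automorphism $\sigma_g$ of $\g$ preserving the level. In the coordinates $x_i$ its linear part is $g\in{\rm GL}_r$. Thus $\sigma_g$ differs from $g$ by an automorphism which is the identity plus terms raising the degree. The latter acts trivially on the level $-2$ part of $\cH$, which lies in a single degree. Hence $\sigma_g$ acts trivially on $\cH_{-\two}$ if $\det g=\pm 1$.

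Let $\varphi$ be a homogeneous cocycle with class in $\cH_{-\two}$. We check the conditions of Lemma \ref{trivial}. A homogeneous $1$-cochain of level $-2$ kills $zU$ and all the elements of level at most $0$. So the map $\varphi:\Lambda^2(zU)\to U$ depends only on the class of $\varphi$. As $\sigma_{-1}$ changes its sign, it vanishes. This is (a).

Fix $a\neq 0$. For $v,v'\in a^\perp$ we have $\rho(v)\rho(v')P_a=\vep\,\gamma(v,v')P_a$ with $\gamma(v,v')\in F$. Since the operators $\rho$ commute, applying $\rho(v'')$ gives
$$\gamma(v,v')\,v''=\gamma(v'',v')\,v\qquad\text{ for all } v''\in a^\perp.$$
If $n\geq 4$, we can take $v''$ independent of $v$, and (b) follows.

If $n=3$, then $a^\perp=Fs_a$ and $\gamma(s_a,s_a)=\ell(a)$. The function $\ell$ depends only on the class of $\varphi$, because $[L_a,zs_a]=0$. So it is invariant under ${\rm SL}_2(\Fp)$, hence constant, and this constant equals $\Delta\ell$. Lemma \ref{key}, applied to the admissible triple $(1,0)$, $(0,1)$, $(1,2)$, gives $\ell=0$. This is (b).
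\end{proof}

\subsection{The weight $-\one$}

Let $V'=V\otimes\det$, a module with weights $\one-\ep_i$.

\begin{lem}\label{Capelli}
The weight $-\one$ does not occur in $H^i(\g_0,\Hom(\g_{n-1},V))$ for any $i$.
\end{lem}
\begin{proof}
The Capelli determinant is a polynomial in a variable $T$ with coefficients in the center of the enveloping algebra of $\mathfrak{gl}(n,\Z)$. On a module of highest weight $\mu$ it acts by $\prod_i(T+\mu_i+n-i)$ (see \cite{HU}). Over $\mathbb Q$, the divergence-free vector fields with coefficients of degree $n$ form the irreducible module of highest weight $(n,0,\dots,0,-1)$. The module $\g_{n-1}$ is a quotient of the reduction of the lattice spanned in it by the $D_{ij}(x^a)$. The module $V'$ has highest weight $(1,\dots,1,0)$. After removing the common factors, the two polynomials are
$$(T+2n-1)(T+1)(T-1)\qquad\text{ and }\qquad (T+n)(T+n-1)T.$$
They differ modulo $p$, because $\{n,n-1\}\neq\{1,-1\}$ in $\Fp$ for $p\geq 5$.

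Therefore $\Hom(\g_{n-1},V')$ has no cohomology over $\mathfrak{gl}(n)$. By the long exact sequence for the ideal $\g_0$ of codimension one, $x_1D_1$ acts invertibly on $H^i(\g_0,\Hom(\g_{n-1},V'))$. So the weight zero does not occur there.
\end{proof}

\begin{pro}\label{minus1}
If $n\geq 4$, then $\cH_{-\one}=0$. If $n=3$, then $\cH_{-\one}$ has dimension one and is spanned by $\Psi$.
\end{pro}
\begin{proof}
For the upper bound we use Lemma \ref{weights}(i). Let $\varphi\in Z^2(\q,V)$ have weight $-\one$. It is supported on the $\g_i\times\g_j$ with $i+j=n-1$. By Lemma \ref{Capelli} we may assume that $\varphi(\g_0,\q)=0$, and then $\varphi$ is $\g_0$-invariant.

The elements $X$ with $\varphi(X,\q)=0$ form a subalgebra. So, by Lemma \ref{generation}, $\varphi$ is determined by $\varphi(E,-)$, where $E=x_1^2D_n$. For $i<n$, the element $x_iD_n$ commutes with $E$ and sends $D_i$ to $-D_n$. Hence $\varphi$ is determined by the coefficient of $D_n$ in $\varphi(E,-)$. This coefficient is supported on the weight $\one-2\ep_1$, whose weight space is spanned by $Y=x_2\cdots x_nD_1$. Thus $\dim\cH_{-\one}\leq 1$. If $n\geq 4$, invariance under $x_2D_3$ gives
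$$2\varphi(E,Y)=[x_2D_3,\,\varphi(E,x_3^2x_4\cdots x_nD_1)]\in\langle D_3\rangle_F.$$
The coefficient of $D_n$ vanishes, and $\varphi=0$.

Let now $n=3$. We first recall why $\Psi$ is a cocycle. A connection $\nabla$ on the $A$-module $W$ defines, by Lie derivative, a $1$-cocycle
$$\theta_\nabla:\g\to\Omega^1_A\otimes_A{\rm End}_AW,\qquad X\mapsto {\rm Lie}_X\nabla,$$
whose class does not depend on $\nabla$. If the $D_i$ are parallel, then $\theta_\nabla(X)$ is the matrix $(d(D_jX_i))$. So the right-hand side of (\ref{Psi}) is ${\rm tr}(\theta_\nabla(X)\wedge\theta_\nabla(Y))$, which is half the cup square of $\theta_\nabla$. It is therefore a cocycle with values in $\Omega^2_A\cong W$. Its values are exact forms, so $\Psi\in Z^2(\g,\g)$.

The group ${\rm GL}_3$ acts on $\Psi$ by $\det^{-1}$. Moreover $\Psi(\g_0,\g)=0$ and $\Psi(E,Y)=2D_3$. If the image of $\Psi$ in $Z^2(\q,V)$ were a coboundary, it would come from a $\g_0$-invariant element of $\Hom(\g_2,V)$ of weight $-\one$. Such an element is zero by Lemma \ref{Capelli}. So the class of $\Psi$ is non-zero.

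It remains to see that $H_\Psi:\g\to H^1(\g,\g)$ vanishes. This map sends the weight $\mu$ to the weight $p\mu-\one$. The weights of $H^1(\g,\g)$ are $0$ and the $p(\one-\ep_i)-\one$, each with multiplicity one. The kernel of $H_\Psi$ is stable under ${\rm GL}_3$, and the quotient of $\g$ by it has weights among the $\one-\ep_i$, with multiplicity at most one. If this quotient were non-zero, it would be a quotient of $\g_2$ isomorphic to $V'$, contrary to Lemma \ref{Capelli}.
\end{proof}

\subsection{The obstruction}

\begin{pro}\label{obstruction}
If $p\geq 7$, the first order deformation of $S(3)$ defined by $\Psi$ does not extend to $F[h]/(h^3)$, even as a Lie algebra.
\end{pro}
\begin{proof}
Define $\Psi'$ by formula (\ref{Psi}), replacing the frame $D_1,D_2,D_3$ on the right-hand side by the commuting frame $y_1\,\partial/\partial y_1$, $y_2\,\partial/\partial y_2$, $\partial$. Then $\Psi'\in Z^2(\g,\g)$ is homogeneous of level $-1$. It comes from another connection, so $\Psi$ and $\Psi'$ have the same class in $H^2(\g,W)$. Both have level $-1$, so by Lemma \ref{weights}(iii) they have the same class in $H^2(\g,\g)$.

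Suppose that the deformation extends. Then there is a $2$-cochain $\varphi$ with
$$\d\varphi(X,Y,Z)=J(X,Y,Z):=\sum_{\rm cyc}\Psi'(\Psi'(X,Y),Z).$$
Taking a component, we may assume that $\varphi$ is homogeneous of level $-2$.

To compute $J$, note that the formula for $\Psi'$ makes sense on all of $W$, and adjoin a scalar $\nu$ with $\nu^2=0$. For a covector $\xi=(a,\nu')$ with $a\in\Gamma$ and $\nu'\in F\nu$, put $e^\xi=y^a(1+\nu'z)$. If $u,v$ are constant vector fields in the new frame, then $u(e^\xi)=\xi(u)e^\xi$, and so
$$\Psi'(e^\xi u,e^\eta v)=\xi(v)\,\eta(u)\,e^{\xi+\eta}\ \xi\times\eta.$$
Consequently
$$J(e^\xi u,e^\eta v,e^\zeta w)=\det(\xi,\eta,\zeta)\,e^{\xi+\eta+\zeta}\sum_{\rm cyc}\xi(v)\,\eta(u)\,(\xi+\eta)(w)\ (\xi+\eta)\times\zeta.$$
Take $\xi=(a,0)$, $\eta=(b,0)$, $\zeta=(c,\nu)$ and $u,v,w\in U$. The determinant is $\nu\langle a,b\rangle$, and the coefficient of $\nu$ gives
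$$J(y^au,y^bv,y^czw)=\langle a,b\rangle\Big(\sum_{\rm cyc}a(v)\,b(u)\,(a+b)(w)\,\langle a+b,c\rangle\Big)y^{a+b+c}\partial.$$
Here the sum is over the cyclic permutations of $(a,u),(b,v),(c,w)$. For $c=0$ each of the three terms vanishes, so Lemma \ref{key} applies to $\varphi$. Taking $u=s_a$, $v=s_b$, $w=s_c$, we obtain for every admissible triple
\begin{equation}\label{Q}
\Delta\ell(a,b,c)=q_1^2(q_2-q_3)^2+q_2^2(q_3-q_1)^2+q_3^2(q_1-q_2)^2.
\end{equation}

On the other hand, $\Delta\ell(a,b,c)=f(a+b)-f(a)-f(b)$, where $f(a)=\ell(a+c)-\ell(a)-\ell(c)$. Hence
\begin{equation}\label{symmetry}
\Delta\ell(a,b,c)+\Delta\ell(a+b,a',c)=\Delta\ell(a',b,c)+\Delta\ell(a'+b,a,c).
\end{equation}
Take $a=(1,-3)$, $a'=(1,-2)$, $b=(1,0)$ and $c=(0,1)$. The four triples give
$$\begin{array}{c|c|c}
\text{triple} & (q_1,q_2,q_3) & \text{right-hand side of (\ref{Q})}\\ \hline
(a,b,c) & (1,-1,3) & 56\\
(a+b,a',c) & (1,-2,-1) & 26\\
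(a',b,c) & (1,-1,2) & 26\\
(a'+b,a,c) & (1,-2,-4) & 248
\end{array}$$
For $p\geq 7$ they are all admissible. So (\ref{symmetry}) forces $p$ to divide $248-56=2^6\cdot 3$, a contradiction.
\end{proof}

\begin{rem}
For $p=5$ the last triple of the table is not admissible. In that characteristic the right-hand side of (\ref{Q}) equals $1$ on every admissible triple, so (\ref{Q}) has the solution $\ell=1$.
\end{rem}

\subsection{The deformation rings}

\begin{proof}[Proof of Theorem \ref{W-theorem} for $S(n)$, $n\geq 4$]
By Corollary \ref{three} and Propositions \ref{minus2} and \ref{minus1}, the $\Sq(D_i)$ form a basis of $\cH$. So Lemma \ref{orbit}(i) applies, and the family $S_B$ is semi-universal at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{S-theorem}]
The same three results show that the $\Sq(D_i)$ and $\Psi$ form a basis of $\cH$.

Let $p=5$. By \cite[Chapter 3]{PUR}, the simple Lie algebra of type $E_8$ has a finite Lie algebra filtration whose graded algebra is isomorphic to $S(3)$. It is a Weisfeiler filtration attached to the maximal subalgebra of \cite[Theorem 4.2]{PRE}. Its Rees algebra is a family over the affine line with fibre $S(3)$ at the origin and $E_8$ elsewhere. This family is restricted by Lemma \ref{fibrewise}. Thus $S(3)$ lies in the closure of the orbit of $E_8$ in $\cL$. Since $\dim\cH=\dim\g_{<0}+1$, Lemma \ref{orbit}(ii) gives the result.

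Let $p\geq 7$. Formula (\ref{Psi}) defines a $B$-bilinear cocycle on $S_B$, and hence a Lie bracket $[-,-]+h\Psi$ over $B[h]/(h^2)$. The formula is invariant under translations. So, by Proposition \ref{minus1}, the derivations $H_\Psi(X)$ of $S_B$ defined by (\ref{H-map}) are inner on each closed fibre. They are inner by Lemma \ref{fibrewise}, and the family is restricted. Its restriction to $h=0$ is the twisted form $S_B$.

The Kodaira-Spencer map of this family is bijective. We can therefore write
$$R_\g=F[[t_1,t_2,t_3,h]]/I\qquad\text{ with } I\subset(h^2),$$
in such a way that the family is induced by reduction modulo $h^2$. If $I\neq(h^2)$, then $I\subset h^2\cdot(t_1,t_2,t_3,h)$. Setting $t_i=0$ would then give a map $R_\g\to F[h]/(h^3)$ extending the deformation $\Psi$, contrary to Proposition \ref{obstruction}. Hence $I=(h^2)$, and the family is semi-universal.
\end{proof}

\begin{rem}
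For $\g=S(3)$ and $p\geq 7$, the scheme $\cL$ has dimension $b(\g)+3\leq\dim O$ at $\g$. So the closure of the orbit of $S(3)$ is an irreducible component of $\cL$, of multiplicity two. At every other restricted simple Lie algebra, $\cL$ is smooth.
\end{rem}

\end{document}
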